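\documentclass[reqno]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.2in]{geometry}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\NN}{\mathbb N}
\newcommand{\K}{\mathrm K}\newcommand{\KK}{\mathbb K}
\newcommand{\TC}{\mathrm{TC}}\newcommand{\HC}{\mathrm{HC}}\newcommand{\HP}{\mathrm{HP}}
\newcommand{\fib}{\operatorname{fib}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Perf}{\operatorname{Perf}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}\newtheorem*{corD}{Corollary D}
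\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Beilinson fiber square for properly infinite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Beilinson fiber square of Antieau--Mathew--Morrow--Nikolaus is cartesian for every $p$-complete associative ring whose generic fiber has no nonzero stably finite quotient, and for extensions of commutative henselian rings by ideals of this kind. If the special fiber has no such quotient and the torsion is bounded, the square is cartesian without $p$-completing $\K$-theory. It then stays cartesian over proper schemes, where the commutative statement is false.
\end{abstract}
\maketitle
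\tableofcontents

\section{Introduction}

\subsection{Fiber squares}
Fix a prime $p$. Beilinson \cite{Bei} compared the continuous $\K$-theory of the ideal $(p)$ with cyclic homology, obtaining a $p$-adic counterpart of Goodwillie's theorem on nilpotent ideals \cite{Goo}. The following result replaces continuous $\K$-theory by $\K$-theory itself.

\begin{theorem}[Antieau--Mathew--Morrow--Nikolaus {\cite[Thm.~A]{AMMN}}]\label{ammn}
Every ring $R$ gives rise to a natural commutative square
\begin{equation}\label{square}
\begin{CD}
\K(R;\QQ_p)@>>>\K(R/p;\QQ_p)\\ @VVV @VVV\\ \HC^-(R;\QQ_p)@>>>\HP(R;\QQ_p),
\end{CD}
\end{equation}
which is cartesian when $R$ is commutative and henselian along $(p)$.
\end{theorem}

With $\TC$ in place of $\K$, the square is cartesian for all rings \cite[Cor.~3.9]{AMMN}. Commutativity enters through the rigidity theorem of Clausen--Mathew--Morrow \cite{CMM}, whose proof uses algebraic geometry. Logarithmic and height one variants of the square appear in \cite{BLMP,DR}. Our subject is the question left open in the footnote to \cite[Rem.~2.17]{AMMN}.

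\begin{question}\label{question}
Is $\K(R,(p);\ZZ_p)\to\TC(R,(p);\ZZ_p)$ an equivalence for a noncommutative $p$-complete ring $R$?
\end{question}

\begin{definition}
A ring $A$ is \emph{stably properly infinite} if $A^{n+1}$ is a direct summand of $A^n$ for some $n\ge1$. Equivalently, $A$ has no nonzero stably finite quotient \cite[Thm.~1.26]{Lam}. A nonunital ring is \emph{generically infinite} if it is a two-sided ideal in a ring $B$ such that $B[1/p]$ is stably properly infinite.
\end{definition}

\begin{thmA}
Let $R$ be a ring with a two-sided ideal $J$ such that
\begin{enumerate}
\item $J$ is derived $p$-complete and generically infinite, and
\item $R/J$ is commutative and henselian along $(p)$.
\end{enumerate}
Then $\K(R,(p);\ZZ_p)\to\TC(R,(p);\ZZ_p)$ is an equivalence and \eqref{square} is cartesian.

In particular, this holds for every derived $p$-complete ring $R$ with $R[1/p]$ stably properly infinite. For such $R$ it also holds for nonconnective $\K$-theory.
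\end{thmA}

The case $J=0$ is Theorem~\ref{ammn}. The case $J=R$ uses no commutative rigidity theorem, and it needs no hypothesis on torsion or on the size of $R$. Examples include completed Leavitt and Toeplitz algebras, and crossed products for actions without an invariant measure; see Section~\ref{examples}.

We do not answer Question~\ref{question} in general; for instance, it remains open for completed free algebras. For an arbitrary ring we prove that, in each degree, the obstruction dies after tensoring with an explicit ring of weighted matrices (Theorem~\ref{nilpotence}). Theorem~A follows because this operation is injective on generically infinite rings.

The closest earlier results are archimedean. They are Karoubi's conjecture, proved by Suslin--Wodzicki \cite{SW}, its extension by Corti\~nas--Thom \cite{CT}, and its version for properly infinite $C^*$-algebras by Corti\~nas--Phillips \cite{CP}. From \cite{CT} we take the idea of proving homotopy invariance for the fiber of a trace map, and from \cite{CP} the compression of infinite matrices into the ring. We also use Cuntz's quasi-homomorphisms (see \cite{CMR}) and dimension shifting along free algebras as in \cite{CQ}. The archimedean homotopy invariance theorems are replaced by Proposition~\ref{homotopy}, which is modeled on the use of divisibility in Suslin's rigidity theorem \cite{Su83}. See \cite{BGM} for other work on the $\K$-theory of $p$-adic operator algebras.

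\subsection{Continuity}
If the special fiber is already infinite, there is no need to complete $\K$-theory.

\begin{thmB}
Let $R$ be a $p$-complete ring with bounded $p$-power torsion such that $R/p$ is stably properly infinite. Then
\[\KK(R)\simeq\varprojlim\KK(R/p^n)\quad\text{and}\quad \K(R,(p))\simeq\KK(R,(p))\simeq\TC(R,(p);\ZZ_p).\]
Hence \eqref{square} remains cartesian when its top row is replaced by $\K(R)_\QQ\to\K(R/p)_\QQ$ or by $\KK(R)_\QQ\to\KK(R/p)_\QQ$.
\end{thmB}

Efimov \cite{Ef2} realized continuous $\K$-theory as the $\K$-theory of nuclear modules. The proof of Theorem~B is an elementary, ring-theoretic relative of his argument, and it likewise uses Calkin algebras and infinite products. It does not prove Theorem~A, since the infinite sums involved can diverge when only $R[1/p]$ is infinite.

\subsection{$p$-adic deformations of $\K$-theory classes}
Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with residue field $k$. For a $V$-scheme $X$ and a $V$-algebra $R$, we write $\KK(X\otimes R)$ for the $\K$-theory of $\Perf(X)\otimes_V\Perf(R)$, and similarly for other invariants. The tensor product is not completed.

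\begin{thmC}
Let $X$ be proper and flat over $V$. Let $R$ be a flat, $p$-complete $V$-algebra with $R/p$ stably properly infinite. Then $\KK(X\otimes R)\simeq\varprojlim\KK(X\otimes R/p^n)$, and there is a cartesian square
\[\begin{CD}
\KK(X\otimes R)_\QQ@>>>\KK(X\otimes R/p)_\QQ\\ @VVV @VVV\\ \HC^-(X\otimes R;\QQ_p)@>>>\HP(X\otimes R;\QQ_p).
\end{CD}\]
\end{thmC}

This is false for $R=V$ (Remark~\ref{sharp}). Theorem~C shows that the formal lifts of \cite{BEK} and \cite[Thm.~D]{AMMN} become algebraic after one fixed noncommutative base change. Let $C$ be the $p$-completion of the Cohn algebra $C_0=V\langle s_1,s_2,t_1,t_2\rangle/(t_is_j-\delta_{ij})$.

\begin{corD}
Let $k$ be perfect, let $X$ be smooth and proper over $V$, and let $\xi\in\K_0(X_k)_\QQ$. The image of $\xi$ in $\K_0(X_k\otimes C)_\QQ$ lifts to $\K_0(X\otimes C)_\QQ$ if and only if the crystalline Chern character of $\xi$ lies in $\bigoplus_i\mathrm{Fil}^iH^{2i}_{\mathrm{dR}}(X[1/p])$.
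\end{corD}

\subsection*{Notation}
Rings are associative, and unital unless called nonunital. We write $\K$ for connective and $\KK$ for nonconnective $\K$-theory. As in \cite{AMMN}, the modifier $\ZZ_p$ denotes $p$-completion and $\QQ_p$ its rationalization. For an invariant $E$ of rings, put $E(R,I)=\fib(E(R)\to E(R/I))$. For a nonunital ring $I$, put $I^+=\ZZ\ltimes I$ and $E(I)=E(I^+,I)$. Unadorned tensor products of rings are over $\ZZ$.

\section{The defect of the square}

\subsection{Background}
We use the following facts.
\begin{enumerate}
\item[(a)] The functor $\fib(\KK/p\to\TC/p)$ is invariant under nilpotent extensions and sends Milnor squares to pullbacks; see \cite{DGM,GH} and \cite[Thm.~B]{LT}.
\item[(b)] For $n\le0$ and an ideal $I\subseteq R$, we have $\KK_n(I)\cong\KK_n(R,I)$, and this group vanishes if $I$ is nilpotent \cite[Ch.~XII]{Bass}. If $I$ is a radical ring, meaning that $1+I$ is a group, then $\KK_0(I)=0$.
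\item[(c)] The spectrum $\TC(R)/p$ is $(-1)$-connective \cite[Lem.~2.5]{CMM}.
\item[(d)] If $R$ is commutative and henselian along $(p)$, then $\K(R,(p))/p\simeq\TC(R,(p))/p$ \cite[Thm.~A]{CMM}.
\end{enumerate}

For a radical ring $I$, set
\[\mathbb F(I)=\fib\big(\KK(I)/p\to\TC(I)/p\big),\qquad F(I)=\fib\big((\tau_{\ge0}\KK(I))/p\to\TC(I)/p\big).\]
There is a fiber sequence
\begin{equation}\label{FF}F(I)\to\mathbb F(I)\to(\tau_{<0}\KK(I))/p.\end{equation}
Thus $\pi_mF=\pi_m\mathbb F$ for $m\ge1$. By (c), $\pi_mF=0$ for $m\le-3$.

\begin{lemma}\label{radical}
The functors $F$ and $\mathbb F$ send extensions of radical rings to fiber sequences and vanish on nilpotent rings. The two corner embeddings $I\to M_2(I)$ induce the same isomorphism on their homotopy groups.

If $I$ is a radical ideal in $R$, then $\mathbb F(I)$ is the fiber of $\KK(R,I)/p\to\TC(R,I)/p$. If moreover $\K_0(R)\to\K_0(R/I)$ is surjective, then $F(I)$ is the fiber of $\K(R,I)/p\to\TC(R,I)/p$.
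\end{lemma}
\begin{proof}
For $\mathbb F$, use (a) and the Morita invariance of $\KK$ and $\TC$, applied to $I^+$ and $\ZZ$. The same assertions hold for $\tau_{<0}\KK$ by (b). Here truncation preserves the fiber sequence of an extension $I'\to I\to I''$ because $\KK_0(I'')=0$. The assertions for $F$ now follow from \eqref{FF}, since $\K(R,I)=\tau_{\ge0}\KK(R,I)$ under the surjectivity hypothesis.
\end{proof}

Let $M\mapsto\widehat M$ be the left adjoint to the inclusion of derived $p$-complete abelian groups into all abelian groups. It is right exact, it is the usual completion on free abelian groups, and $(M\otimes N)^\wedge=(\widehat M\otimes\widehat N)^\wedge$. It therefore preserves nonunital rings and bimodules.

An element $b$ of a derived $p$-complete nonunital ring $J$ determines a homomorphism $x\ZZ_p\langle x\rangle\to J$ with $x\mapsto b$. Here $\ZZ_p\langle x\rangle$ is the completed polynomial ring. In particular $pJ$ is radical. For an arbitrary nonunital ring $J$ we may thus define
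\[G(J)=F(p\widehat J\,),\qquad\mathbb G(J)=\mathbb F(p\widehat J\,).\]

\subsection{$p$-adic theories}
We isolate the properties of $G$ and $\mathbb G$ that the proof uses.

\begin{definition}
A functor $E$ from nonunital rings to spectra, with homotopy groups $E_*$, is a \emph{$p$-adic theory} if:
\begin{enumerate}
\item[(E1)] $E(J)=0$ whenever $J^2=0$ or $J$ is killed by a power of $p$;
\item[(E2)] $E$ sends extensions to fiber sequences;
\item[(E3)] the corner embeddings $\iota_1,\iota_2\colon J\to M_2(J)$ induce the same isomorphism on $E_*$;
\item[(E4)] $E$ inverts every map $J\to J'$ for which $\widehat J\to\widehat J'$ is an isomorphism;
\item[(E5)] $p^2E_*(J)=0$ for all $J$.
\end{enumerate}
\end{definition}

\begin{proposition}
Both $G$ and $\mathbb G$ are $p$-adic theories.
\end{proposition}
\begin{proof}
Only (E2) is not immediate from Lemma~\ref{radical}. An extension $J'\to J\to J''$ gives an exact sequence $\widehat J'\xrightarrow{i}\widehat J\to\widehat J''\to0$. The product on $\widehat J'$ is given by $ab=i(a)\cdot b$ in terms of its $\widehat J$-module structure, so $\ker i$ has square zero. The kernel of the surjection $p\widehat J\to p\widehat J''$ is $N=p\widehat J\cap i(\widehat J')$, and $N^2\subseteq i(p\widehat J')\subseteq N$. By Lemma~\ref{radical}, $F$ and $\mathbb F$ invert $p\widehat J'\to N$, and (E2) follows.
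\end{proof}

For $q=p^d$ with $d\ge0$, let $J^{(q)}$ be the group $J$ with the product $a*b=qab$. Then $\beta\colon J^{(q)}\to J$, $\beta(a)=qa$, is a ring homomorphism.

\begin{lemma}\label{formal}
Let $E$ be a $p$-adic theory.
\begin{enumerate}
\item $E$ inverts every homomorphism $f\colon J\to J'$ whose kernel and additive cokernel are killed by a power of $p$. In particular it inverts $\beta$.
\item If $f,g\colon J\to J'$ satisfy $f(J)g(J)=g(J)f(J)=0$, then $(f+g)_*=f_*+g_*$.
\item Let $J$ be an ideal in a ring $B$, and let $s,t\in B$ satisfy $ts=q$. Then $\alpha\colon J^{(q)}\to J$, $\alpha(a)=sat$, satisfies $\alpha_*=\beta_*$. In particular, conjugation by a unit of $B$ acts trivially on $E_*(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $f$ is injective, by (E1) and (E2). For large $N$, the ring $p^NJ'$ is then an ideal in both $J$ and $J'$, and both quotients are killed by $p^N$. For (2), factor $f+g$ through $J\times J$ and use $E(J\times J)\simeq E(J)\oplus E(J)$.

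For (3), the formula $\bar\alpha(m)=\diag(s,1)\,m\,\diag(t,q)$ defines a homomorphism $M_2(J^{(q)})\to M_2(J)$. It satisfies $\bar\alpha\iota_1=\iota_1\alpha$ and $\bar\alpha\iota_2=\iota_2\beta$. Now apply (E3).
\end{proof}

\begin{construction}[Quasi-homomorphisms]\label{quasi}
Let $I\subseteq D$ be an ideal, and let $f,g\colon A\to D$ be homomorphisms which agree modulo $I$. Put $P=D\times_{D/I}D$. The inclusion $I=I\times0\subseteq P$ and the diagonal give $E_*(P)=E_*(I)\oplus E_*(D)$. Let $r$ be the projection onto the first summand, and define
\[[f,g]=r\circ(f,g)_*\colon E_*(A)\to E_*(I).\]
This is natural in the pair $(D,I)$, and it equals $f_*-g_*$ when $I=D$. Moreover
\begin{equation}\label{cocycle}[f,g]+[g,h]=[f,h].\end{equation}
To see this, note that $r$ is $-1$ on the image of $E_*(0\times I)$, by Lemma~\ref{formal}(2). The group $E_*(D\times_{D/I}D\times_{D/I}D)$ is the sum of $E_*(I\times0\times0)$, $E_*(0\times I\times0)$ and the diagonal copy of $E_*(D)$. The identity $r\,\mathrm{pr}_{12}+r\,\mathrm{pr}_{23}=r\,\mathrm{pr}_{13}$ holds on each of these summands.
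\end{construction}

\section{Toeplitz stabilization}

In this section we prove Theorem~A. Fix a $p$-adic theory $E$ and an integer $q=p^d$.

\subsection{The weighted Toeplitz ring}
\begin{construction}
Let $\cT=\ZZ\langle x,y\rangle/(yx-q)$, which has the basis $x^iy^j$ for $i,j\ge0$. The element $e=q-xy$ satisfies
\[ye=0,\qquad ex=0,\qquad e^2=qe.\]
The ideal $\cJ$ generated by $e$ has the basis $\epsilon_{ij}=x^iey^j$, and
\begin{equation}\label{units}\epsilon_{ij}\epsilon_{kl}=\delta_{jk}\,q^{j+1}\epsilon_{il}.\end{equation}
The quotient $\cT/\cJ=\ZZ[x,y]/(xy-q)$ is commutative, and it is free as an abelian group.

For a nonunital ring $J$, let $\kappa\colon J^{(q)}\to\cJ\otimes J$ be the homomorphism $a\mapsto e\otimes a$. Define the \emph{stabilization map}
\[\sigma=\kappa_*\beta_*^{-1}\colon E_*(J)\to E_*(\cJ\otimes J).\]
It is natural in $J$ and $E$. It commutes with connecting maps, because $J\mapsto J^{(q)}$ and $J\mapsto\cJ\otimes J$ preserve extensions. Its iterates are written $\sigma^k\colon E_*(J)\to E_*(\cJ^{\otimes k}\otimes J)$.
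\end{construction}

\begin{proposition}\label{compress}
Let $J$ be an ideal in a ring $B$ containing elements $s_1,s_2,t_1,t_2$ with $t_is_j=q\delta_{ij}$. Then $\sigma^k$ is injective on $E_*(J)$ for all $k$.
\end{proposition}
\begin{proof}
Put $u_i=s_1^is_2$ and $v_j=t_2t_1^j$, so that $v_ju_k=\delta_{jk}q^{j+1}$. By \eqref{units}, the formula $\mu(\epsilon_{ij}\otimes a)=u_iav_j$ defines a ring homomorphism $\cJ\otimes J\to J$. Since $\mu\kappa(a)=s_2at_2$, Lemma~\ref{formal}(3) gives $\mu_*\sigma=\mathrm{id}$. The ideal $\cJ\otimes J\subseteq\cT\otimes B$ again satisfies the hypothesis, so we may iterate.
\end{proof}

\subsection{Homotopy invariance on a small disc}
The next result is the main step. Its proof attaches an operation on $E_*$ to each unit of $\ZZ_p\langle y\rangle$, additively in the unit. The difference of two evaluation maps is the operation attached to a $p^2$-th power.

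\begin{proposition}\label{homotopy}
Let $\lambda=p^4q$. For every nonunital ring $J$, the evaluation maps $\ev_\lambda,\ev_0\colon J[x]\to J$ satisfy $\sigma\circ(\ev_\lambda)_*=\sigma\circ(\ev_0)_*$.
\end{proposition}
\begin{proof}
The ring $\widehat\cT/\widehat\cJ$ is commutative and torsion free. Hence $\widehat\cJ\otimes J$ is an ideal in $\widehat\cT\otimes J$, and also in $\widehat\cT\otimes J^+$. By (E4) we may identify $E_*(\widehat\cJ\otimes J)$ with $E_*(\cJ\otimes J)$.

For a unit $u$ of $\ZZ_p\langle y\rangle\subseteq\widehat\cT$, define
\[\rho_u\colon J[x]=\ZZ[x]\otimes J\to\widehat\cT\otimes J,\qquad f\otimes a\mapsto u^{-1}fu\otimes a.\]
These homomorphisms all agree modulo $\widehat\cJ\otimes J$, so we obtain maps
\[\theta(u)=[\rho_u,\rho_1]\colon E_*(J[x])\to E_*(\cJ\otimes J).\]
Conjugation by $v$ carries the pair $(\rho_u,\rho_1)$ to $(\rho_{uv},\rho_v)$. It acts trivially on $E_*(\widehat\cJ\otimes J)$ by Lemma~\ref{formal}(3). Therefore $[\rho_{uv},\rho_v]=\theta(u)$, and \eqref{cocycle} gives
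\[\theta(uv)=\theta(u)+\theta(v).\]

Now take $u=1-p^4y$. We have $\log u\in p^4\ZZ_p\langle y\rangle$, and the exponential converges on $p^2\ZZ_p\langle y\rangle$ for every $p$. Thus $u=w^{p^2}$ for the unit $w=\exp(p^{-2}\log u)$. By (E5),
\begin{equation}\label{vanish}\theta(u)=p^2\theta(w)=0.\end{equation}

It remains to compute $\theta(u)$. From $xu-ux=p^4e$ and $ue=e$ we get
\[u^{-1}xu=x+p^4e.\]
Consider the subring $\cT'=\ZZ[x]\oplus\cN$ of $\cT$, where $\cN=\ZZ[x]e$. Since $ef=f(0)e$ for $f\in\ZZ[x]$, the group $\cN$ is an ideal in $\cT'$, and
\[\chi\colon\cT'\to\ZZ,\qquad f+ge\mapsto f(0)+qg(0)\]
is a ring homomorphism. Both $\rho_u$ and $\rho_1$ take values in $\cT'\otimes J$, and they agree modulo $\cN\otimes J$. So $\theta(u)$ lifts to a map $\theta'\colon E_*(J[x])\to E_*(\cN\otimes J)$. We have $\chi\rho_u=\ev_\lambda$ and $\chi\rho_1=\ev_0$. Naturality for $\chi\colon(\cT'\otimes J,\cN\otimes J)\to(J,J)$ gives
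\[\chi_*\theta'=(\ev_\lambda)_*-(\ev_0)_*.\]

The map $\kappa$ factors through $\kappa'\colon J^{(q)}\to\cN\otimes J$. This is a section of the quotient by the square-zero ideal $x\cN\otimes J$, so $\kappa'_*$ is an isomorphism. As $\chi\kappa'=\beta$, it follows that $\theta'=\kappa'_*\beta_*^{-1}\chi_*\theta'$. Mapping to $E_*(\cJ\otimes J)$, we obtain $\theta(u)=\sigma\circ((\ev_\lambda)_*-(\ev_0)_*)$, and we conclude by \eqref{vanish}.
\end{proof}

\subsection{Nilpotence, and proof of Theorem A}
We say that \emph{$\sigma^k$ kills $E_m$} if it is zero on $E_m(J)$ for every nonunital ring $J$.

\begin{proposition}\label{shift}
If $\sigma^k$ kills $E_m$, then $\sigma^{k+1}$ kills $E_{m+1}$ and $E_{m-1}$.
\end{proposition}
\begin{proof}
Put $W=\cJ^{\otimes k}$ and let $\xi\in E_{m+1}(J)$. By Lemma~\ref{formal}(1), $\xi$ comes from a class $\xi'\in E_{m+1}(\lambda J)$. Let $T$ be the free nonunital ring on symbols $[a]$, for $a\in J$. Let $N$ be the kernel of the surjection $T\to\lambda J$ given by $[a]\mapsto\lambda a$. The boundary of $\xi'$ lies in $E_m(N)$, so it is killed by $\sigma^k$. Hence $\sigma^k\xi'$ lifts to a class $\eta\in E_{m+1}(W\otimes T)$.

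The assignment $[a]\mapsto ax$ induces a homomorphism $h\colon W\otimes T\to(W\otimes J)[x]$. By construction, $(\ev_\lambda h)_*\eta=\sigma^k\xi$ and $\ev_0h=0$. Proposition~\ref{homotopy}, applied to $W\otimes J$, gives $\sigma^{k+1}\xi=0$.

For the other direction, consider the three homomorphisms $J^{(q)}\to\cT\otimes J$ sending $a$ to $e\otimes a$, to $xy\otimes a$ and to $q\otimes a$. The first two are orthogonal, and their sum is the third. The last two agree on $E_*$ by Lemma~\ref{formal}(3), with $s=x$ and $t=y$. So the first is zero on $E_*$. Thus for $\xi\in E_{m-1}(J)$, the class $\sigma\xi$ maps to zero in $E_{m-1}(\cT\otimes J)$. It is therefore the boundary of a class in $E_m(\cT/\cJ\otimes J)$, and that class is killed by $\sigma^k$.
\end{proof}

\begin{theorem}\label{nilpotence}
For every $m\ge-3$, the map $\sigma^{m+3}$ kills $G_m$. For every $m\in\ZZ$, some power of $\sigma$ kills $\mathbb G_m$.
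\end{theorem}
\begin{proof}
Apply Proposition~\ref{shift} repeatedly: first to $G$, starting from $G_{-3}=0$, and then to $\mathbb G$, starting from $\mathbb G_1=G_1$.
\end{proof}

\begin{proposition}\label{vanishing}
If $J$ is generically infinite, then $G(J)=\mathbb G(J)=0$.
\end{proposition}
\begin{proof}
Let $J$ be an ideal in $B$, where $A=B[1/p]$ is stably properly infinite. Then $A^{2n}$ is a summand of $A^n$ for all large $n$; take $n$ to be a power of $2$. So $M_n(A)$ contains elements with $t_is_j=\delta_{ij}$ for $i,j\in\{1,2\}$. Clearing denominators and $p$-power torsion, we find elements of $M_n(B)$ with $t_is_j=q\delta_{ij}$ for some power $q$ of $p$. By (E3) we may replace $J$ by $M_n(J)$. For this $q$, combine Proposition~\ref{compress} with Theorem~\ref{nilpotence}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\bar R=R/J$ and $I=pR\cap J$. Proposition~\ref{vanishing} gives $F(pJ)=0$. Since $I^2\subseteq pJ\subseteq I$, the ring $I$ is radical and $F(I)=0$. The extension $I\to pR\to p\bar R$ shows that $pR$ is radical and that $F(pR)\simeq F(p\bar R)$. The latter vanishes by (d) and Lemma~\ref{radical}, since idempotent matrices lift along henselian ideals.

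To apply Lemma~\ref{radical} to $R$, we check that idempotent matrices lift from $R/p$ to $R$. They lift to $R/I=R/p\times_{\bar R/p}\bar R$ by the henselian hypothesis, and then to $R/pJ$ by nilpotence. So let $a$ be a matrix with $a^2-a=pb$, where $b$ has entries in $J$. Then $p[a,b]=0$, so $a$ commutes with $pb^2$. The matrix $a'=3a^2-2a^3$ satisfies $a'^2-a'=p\cdot pb^2(4pb-3)$. Replacing $a$ by $a'$, we may assume that $a$ commutes with $b$, and hence with the image of $x\ZZ_p\langle x\rangle$ under $x\mapsto b$. Let $c$ be the image of $\frac12((1+4px)^{-1/2}-1)\in px\ZZ_p\langle x\rangle$. Then $a+(2a-1)c$ is the required idempotent.

It follows that $\K(R,(p))\to\TC(R,(p))$ is an equivalence modulo $p$, and hence after $p$-completion. By \cite[Cor.~3.9]{AMMN}, the square \eqref{square} is cartesian. If $J=R$, then $\mathbb F(pR)=\mathbb G(R)=0$ gives the nonconnective statement.
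\end{proof}

\section{Continuity}

In this section $R$ is a $p$-complete ring whose $p$-power torsion is killed by $p^N$. We prove Theorem~B using two further results.
\begin{enumerate}
\item[(e)] If $\mathrm{Tor}_i^{I^+}(\ZZ,\ZZ)=0$ for all $i>0$, then $\KK(I)\simeq\KK(B,I)$ for every ring $B$ containing $I$ as an ideal \cite{Su95}; see also \cite{LT}. The hypothesis holds if $I=I^2$ and $I$ is flat over $I^+$, for example if $I$ has local units.
\item[(f)] The functor $\KK$ commutes with infinite products of additive categories \cite{Car,KW}.
\end{enumerate}

\subsection{Compact operators}
Let $\cB$ be the ring of $\NN\times\NN$ matrices over $R$ in which each row and each column tends to zero. Let $\cK\subseteq\cB$ be the ideal of matrices whose entries tend to zero. Let $\cK_n$ be the kernel of the surjection $\cK\to M_\infty(R/p^n)$, and put $\cB_n=\cB/\cK_n$.

Let $\Lambda$ be the set of sequences $\nu=(\nu_i)$ of nonnegative integers tending to infinity. Write $\nu\prec\nu'$ if $\nu-\nu'\in\Lambda$. This makes $\Lambda$ a directed set: an upper bound for $\nu$ and $\nu'$ is $\lfloor\min(\nu,\nu')/2\rfloor$.

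\begin{lemma}\label{flat}
We have $\cK=\cK^2$, and $\cK$ is a flat right $\cK^+$-module.
\end{lemma}
\begin{proof}
Put $\delta_\nu=\diag(p^{\nu_i})\in\cK$. Form the system of copies of $\cK^+$ indexed by $\Lambda$, whose transition maps are left multiplication by $\delta_{\nu-\nu'}$. The maps $z\mapsto\delta_\nu z$ induce $\varinjlim_\Lambda\cK^+\to\cK$, and we claim that this is bijective.

Write an element of $\cK$ as $(p^{m_{ij}}r_{ij})$ with $m_{ij}\to\infty$, and set $\nu_i=\lfloor\min_jm_{ij}/2\rfloor$. The element then lies in $\delta_\nu\cK$. This proves surjectivity, and also $\cK=\cK^2$.

If $\delta_\nu z=0$, then the $i$th row of the matrix of $z$ is killed by $p^{\min(\nu_i,N)}$. Put $\nu_i'=\lfloor\nu_i/2\rfloor$ if $\nu_i\ge2N$, and $\nu_i'=0$ otherwise. Then $\delta_{\nu-\nu'}z=0$, which proves injectivity.
\end{proof}

\begin{proposition}\label{karoubi}
The map $\KK(\cK)\to\varprojlim\KK(M_\infty(R/p^n))$ is an equivalence.
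\end{proposition}
\begin{proof}
Finite and countable block sums of matrices are again matrices in $\cB$, after a reindexing which is unique up to conjugation by a permutation matrix. Finite block sum induces addition on $\K$-groups. The Eilenberg swindle gives $\KK(\cB)=0$. By Lemma~\ref{flat} and (e), the fiber of $\KK(\cK)\to\KK(M_\infty(R/p^n))$ is $\KK(\cB,\cK_n)=\Omega\KK(\cB_n)$. So we must show that $\varprojlim\KK(\cB_n)=0$. Equivalently, $1-\tau$ must be invertible on $\prod_m\KK_*(\cB_m)$, where $\tau$ is the shift map.

Since $\cB_m^2\cong\cB_m$ as modules, every finitely generated projective $\cB_m$-module is a summand of $\cB_m$. Hence (f) gives $\prod_m\KK_*(\cB_m)=\KK_*(\prod_m\cB_m)$. If $b_m\in\cK_m$ for all $m$, then $\bigoplus_{m\ge n}b_m\in\cK_n$. So block sum defines ring homomorphisms
\[\phi_n\colon\prod_m\cB_m\to\cB_n,\qquad(b_m)\mapsto\bigoplus_{m\ge n}b_m.\]
Together they induce an endomorphism $S$ of $\prod_m\KK_*(\cB_m)$. Let $\bar\phi_{n+1}$ be the reduction of $\phi_{n+1}$ to $\cB_n$. Up to conjugation, $\phi_n=\mathrm{pr}_n\oplus\bar\phi_{n+1}$ and $\phi_n\tau=\bar\phi_{n+1}$. Therefore $S=1+\tau S$ and $S\tau=\tau S$, and $S$ is inverse to $1-\tau$.
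\end{proof}

\subsection{Proof of Theorem B}
A surjection $(R/p)^n\to(R/p)^{2n}$ lifts to a split surjection over $R$, by Nakayama's lemma. Passing to a matrix ring, we may assume that $R$ contains elements with $t_is_j=\delta_{ij}$. As in Proposition~\ref{compress}, we obtain
\begin{equation}\label{uv}u_i,v_i\in R\quad(i\in\NN)\qquad\text{with}\qquad v_iu_j=\delta_{ij}.\end{equation}
The convergent sum $(a_{ij})\mapsto\sum u_ia_{ij}v_j$ defines a homomorphism $\cK\to R$, compatible with homomorphisms $M_\infty(R/p^n)\to R/p^n$. Its composite with the corner embedding is $a\mapsto u_0av_0$. The bimodule $u_0v_0R$ attached to this composite is isomorphic to $R$, so the composite induces an equivalence on $\KK(R)$ and on each $\KK(R/p^n)$. Thus the fiber of $\KK(R)\to\varprojlim\KK(R/p^n)$ is a retract of the fiber of the map in Proposition~\ref{karoubi}, and it vanishes.

It follows that $\KK(R,(p))=\varprojlim\KK(R/p^n,(p))$. Each term of this tower is $1$-connective, and each of its homotopy groups is killed by a power of $p$ \cite[Thm.~D]{LT}. So $\KK(R,(p))$ is connective and $p$-complete, and in particular it equals $\K(R,(p))$. Theorem~A now gives the remaining assertions.\qed

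\section{Application to $p$-adic deformations}

In this section we prove Theorem~C and Corollary~D. The point is that, over a properly infinite ring, algebraic tensor products of complete modules are already complete.

\begin{lemma}\label{tensor}
Let $R$ be a $p$-complete, $p$-torsion free ring with elements as in \eqref{uv}. For a $p$-complete, $p$-torsion free left $R$-module $M$, let $c_0(M)$ be the group of null sequences in $M$. Then $c_0(R)$ is a flat right $R$-module, and $c_0(R)\otimes_RM\cong c_0(M)$.
\end{lemma}
\begin{proof}
For $\nu\in\Lambda$, put $r_\nu=\sum_ip^{\nu_i}u_iv_i$, so that $r_\nu r_{\nu'}=r_{\nu+\nu'}$. Form $\varinjlim_\Lambda M$ with transition maps $r_{\nu-\nu'}$. Map it to $c_0(M)$ by $z\mapsto(p^{\nu_i}v_iz)_i$.

Every null sequence has the form $(p^{2\nu_i}z_i)$ for some $\nu\in\Lambda$, and is then the image of $\sum p^{\nu_i}u_iz_i$. If $z$ maps to zero, then $v_iz=0$ for all $i$, so every transition map kills $z$. Hence $\varinjlim_\Lambda M\cong c_0(M)$. Apply this to $R$ and to $M$.
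\end{proof}

\begin{proof}[Proof of Theorem C]
As before, we may assume \eqref{uv}. Let $\mathcal D$ be the $\infty$-category of right $\cO_X\otimes_VR$-modules in $D_{\mathrm{qc}}(X)$. For an affine open $j\colon U\to X$, let $A_U$ be the $p$-completion of $\cO(U)\otimes_VR$. Let $\cA_U$ be the pushforward along $j$ of the associated quasi-coherent sheaf of algebras. We claim that
\begin{equation}\label{idem}\cA_U\otimes^L_{\cO_X\otimes_VR}\cA_{U'}\simeq\cA_{U\cap U'}.\end{equation}
The left side is the pushforward from $U\cap U'$ of
\[(A_U\otimes^L_RA_{U'})\otimes^L_{\cO(U\times_VU')}\cO(U\cap U').\]
Lifting a basis of $\cO(U)\otimes_Vk$ shows that $A_U$, as an $R$-module, is finite free or isomorphic to $c_0(R)$. So $A_U\otimes_R^LA_{U'}$ is $p$-complete by Lemma~\ref{tensor}. The module $\cO(U\cap U')$ has a resolution by finite free modules over the noetherian ring $\cO(U\times_VU')$. Hence the displayed complex is derived $p$-complete. Since \eqref{idem} holds modulo $p$, the claim follows.

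Consequently $L_U=-\otimes^L\cA_U$ is a colimit-preserving localization of $\mathcal D$ with image $D(A_U)$, and $L_UL_{U'}\simeq L_{U\cap U'}$. Choose a finite affine cover $U_1,\dots,U_r$ of $X$, and let $U_S$ denote the intersections. The map
\[\cO_X\otimes_VR\to\varprojlim_{S\ne\emptyset}\cA_{U_S}\]
is an equivalence modulo $p$. For every perfect complex $P$ on $X$, both sides become derived $p$-complete after applying $R\mathrm{Hom}(P,-)$; on the left this uses properness. So the map is an equivalence, and $\bigcap_i\ker L_{U_i}=0$.

By \cite{Ef1}, $\KK$ extends to dualizable stable $\infty$-categories and sends their exact sequences to fiber sequences. The localizations $L_{U_i}$ commute, so they preserve each other's kernels and images. Apply the exact sequence given by $L_{U_1}$, and then induct on $r$ with $\ker L_{U_1}$ in place of $\mathcal D$. This identifies the total fiber of the cube $S\mapsto\KK(\prod_{i\in S}L_{U_i}\,\mathcal D)$ with $\KK(\bigcap_i\ker L_{U_i})=0$. In other words,
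\[\KK(X\otimes R)\simeq\varprojlim_{S\neq\emptyset}\KK(A_{U_S}).\]
The corresponding formulas for $\KK(X\otimes R/p^n)$ and for the $p$-completions of $\HC^-$ and $\HP$ hold by Zariski descent. Each $A_{U_S}$ satisfies the hypotheses of Theorem~B, so both assertions follow by taking a finite limit.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $X_n$ be the reduction of $X$ modulo the $n$th power of a uniformizer. By \cite[Thm.~D]{AMMN}, the Hodge condition holds exactly when $\xi$ lifts to $\pi_0(\varprojlim\KK(X_n))_\QQ$. By Theorem~C, $\KK(X\otimes C)\simeq\varprojlim\KK(X_n\otimes C_0)$. It therefore suffices to find a retraction of $\KK(Y)\to\KK(Y\otimes C_0)$ which is natural in the $V$-scheme $Y$.

We use Pimsner's construction \cite{Pim}. Let $\Gamma$ be the ring of row- and column-finite matrices over $V$, indexed by the words in $s_1,s_2$. Let $\varepsilon\in\Gamma$ be the projection onto the empty word. Define $\rho\colon C_0\to\Gamma$ by letting $s_i$ prepend the letter $s_i$, and letting $t_i$ act by the transpose matrix. Compressing these generators by $1-\varepsilon$ defines a second, nonunital homomorphism $\rho'$, which agrees with $\rho$ modulo $M_\infty(V)$.

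Put $P=\Gamma\times_{\Gamma/M_\infty(V)}\Gamma$. The idempotent $(\varepsilon,0)$ and the second projection give an exact sequence $\Perf(V)\to\Perf(P)\to\Perf(\Gamma)$, which is split by the diagonal. As in Construction~\ref{quasi}, the homomorphism $(\rho,\rho')$ induces a natural map $\KK(Y\otimes C_0)\to\KK(Y)$. It is a retraction because $(\rho,\rho')(1)=(\varepsilon,0)+(1-\varepsilon,1-\varepsilon)$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Rings covered by the theorems}
\begin{example}[Leavitt algebras and crossed products]
Theorem~A applies to every derived $p$-complete ring that receives a homomorphism from a stably properly infinite ring, such as a Leavitt or Cohn algebra. Another source is a group $H$ acting on a profinite set $Z$ with no invariant probability measure. By Tarski's theorem, for some $n$ one can cut $n+1$ copies of $Z$ into clopen pieces and translate them disjointly into $n$ copies of $Z$. So Theorems~A and~B apply to the $p$-completion of $C(Z,\ZZ)\rtimes H$.
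\end{example}

\begin{example}[Toeplitz algebras]
Let $A$ be commutative, $p$-complete and $p$-torsion free. The $p$-completion of $A\langle x,y\rangle/(yx-1)$ is an extension of the completed Laurent polynomial ring by the ideal $\cK$ of compact operators over $A$. Since $\cK$ is an ideal in $\cB$, Theorem~A applies with $J=\cK$.
\end{example}

\begin{example}[Infinite generic fiber only]
The $p$-completion of $\ZZ\langle s_1,s_2,t_1,t_2\rangle/(t_is_j-p\delta_{ij})$ is $p$-torsion free and surjects onto $\mathbb F_p$. It satisfies the hypothesis of Theorem~A but not that of Theorem~B.
\end{example}

\subsection{Stably finite rings}
\begin{remark}\label{sharp}
The infiniteness hypothesis cannot be dropped from Theorems~B and~C. The group $\K_2(\ZZ_p)_\QQ$ is nonzero, as one sees from $d\log$ of a symbol in two algebraically independent units, whereas continuous $\K_2$ of $\ZZ_p$ is finite. If $X$ is a regular semistable model of a Tate curve, then $\KK_{-1}(X)=0$ and $\KK_{-1}(X/p^n)=\ZZ$ for all $n$. As $\HC_{-3}(X;\QQ_p)=0$, both assertions of Theorem~C fail for $R=V$.
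\end{remark}

\begin{remark}[The remaining case]
By Lemma~\ref{radical}, Question~\ref{question} has a positive answer for all derived $p$-complete rings exactly when $G=0$. By Theorem~\ref{nilpotence}, this is equivalent to the injectivity of $\sigma$ on $G_*(J)$ for all $J$. It is also equivalent to the vanishing of $G$ on free nonunital rings $T$: an extension $N\to T\to J$ then gives $G_{m+1}(J)\cong G_m(N)$, and $G_m=0$ for $m\le-3$. We have not been able to prove or disprove this vanishing.
\end{remark}

\end{document}
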